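\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,mathrsfs}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\id}{{\rm id}}
\newcommand{\End}{{\rm End}}
\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Ext}{{\rm Ext}}
\newcommand{\Rep}{{\rm Rep}}
\newcommand{\Coh}{{\rm Coh}}
\newcommand{\Vect}{{\rm Vec}}
\newcommand{\FPdim}{{\rm FPdim}}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\red}{/\!\!/}
\renewcommand{\O}{\mathscr O}
\newcommand{\B}{\mathscr B}
\newcommand{\C}{\mathscr C}
\newcommand{\D}{\mathscr D}
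\newcommand{\E}{\mathscr E}
\newcommand{\K}{\mathscr K}
\newcommand{\N}{\mathscr N}
\newcommand{\cP}{\mathscr P}
\newcommand{\cS}{\mathscr S}
\newcommand{\T}{\mathscr T}
\newcommand{\Z}{\mathscr Z}
\newcommand{\sH}{\mathsf H}

\begin{document}

\title[On solvable finite tensor categories]{On solvable finite tensor categories in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{18M20, 16T05, 14L15}
\keywords{finite group schemes; solvable tensor categories; Tannakian subcategories; cores; local Hopf algebras}

\begin{abstract}
Let $k$ be an algebraically closed field of characteristic $p>2$. We prove that a finite tensor category over $k$ of Frobenius--Perron dimension $p^n$ is solvable if and only if it is a group scheme-theoretical category $\C(G,\omega,H,\psi)$ with $G$ solvable. We also show that the finite-dimensional Hopf algebras which are local and have a local dual are exactly those obtained from twisted factorizations of connected unipotent group schemes. Both results follow from a structure theorem for the core of an arbitrary nondegenerate finite braided tensor category. The self-extensions of the unit in the core form a multiplicity-free orthogonal representation of a finite group scheme, and they generate a Deligne factor which is a product of categories of dimension $p$.
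\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with recognizing the finite group scheme-theoretical categories
\[
\C(G,\omega,H,\psi)
\]
among all finite tensor categories over an algebraically closed field $k$ of characteristic $p>2$. These categories were introduced by Gelaki \cite{G1}. They are the Morita duals of the categories $\Coh(G,\omega)$ of sheaves on a finite group scheme $G$ with associator $\omega$. Gelaki and Sanmarco \cite{GS} describe their simple objects, projective covers and fiber functors, and decide when they are unimodular. It remains to find out which categories these results apply to.

In characteristic zero, Drinfeld, Gelaki, Nikshych and Ostrik \cite{DGNO1} proved that every integral fusion category of prime power dimension is group-theoretical. Such a category is always built from $\Vect$ by graded extensions. In characteristic $p$, a category of dimension $p^n$ need not be built in this way (Example~\ref{sl2}). Following \cite{ENO}, we call a category \emph{solvable} if it is Morita equivalent to an iterated graded extension of $\Vect$, where the gradings are now by finite commutative group schemes. Our first result, Theorem~\ref{main}, says that if $\FPdim(\C)=p^n$, then
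\[
\C\text{ is solvable}\iff
\C\simeq\C(G,\omega,H,\psi)\text{ with $G$ solvable}.
\]
The category $\C$ is not assumed to be semisimple, integral or braided. Thus a tower of extensions of any length can be replaced by a single quadruple $(G,\omega,H,\psi)$. For solvable categories of any odd dimension, Corollary~\ref{oddcor} shows that the Drinfeld center becomes semisimple and pointed after reduction by one finite group scheme.

Our second result has no solvability hypothesis. It concerns the Hopf algebras $\sH$ for which both $\sH$ and $\sH^*$ are local. In the commutative and cocommutative case these are the local-local group schemes of Dieudonn\'e theory. Theorem~\ref{hopf} shows that in general they are exactly the Hopf algebras attached to factorizations
\[
G=HK
\]
of connected unipotent group schemes, with cochain data that are nondegenerate on $H\cap K$.

Both results come from a theorem about an arbitrary nondegenerate finite braided tensor category $\B$. Let $\Rep(G)\subseteq\B$ be a maximal Tannakian subcategory. The de-equivariantization $\K$ of its centralizer is the \emph{core} of $\B$, and it is independent of the choice (Theorem~\ref{unique}). The double braiding defines a $G$-invariant symmetric form on $V:=\Ext^1_\K(\one,\one)$. Theorem~\ref{structure} shows that $V$ is a sum of pairwise nonisomorphic simple orthogonal $G$-modules, and that
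\[
\K\simeq\K_1\boxtimes\cdots\boxtimes\K_r\boxtimes\K_0,\qquad r=\dim V.
\]
Here $\K_1,\dots,\K_r$ have dimension $p$, while $\K_0$ has neither self-extensions of the unit nor invertible objects of order $p$.

The core, its independence of choices, and the strategy of proving that it is trivial are due to \cite{DGNO1,DGNO2} in the fusion case. Natale \cite{N} determined the cores of weakly group-theoretical braided fusion categories. The form on $V$ plays the part of the metric group in those papers; related forms appear in characteristic zero in \cite{BN}. Since $G$ may be nonreduced, invariance cannot be tested on $G(k)$, and we use the stable subcategories of \S\ref{sec:stable} instead. The closest work in characteristic $p$ is by Yadav, Wang and Zhang \cite{YWZ}. They show that the nondegenerate categories with a single simple object represent exactly two Witt classes, and that only one of them has dimension $p$. For categories with a single simple object, Theorem~\ref{odd} overlaps with their result. We rely on the classification of symmetric categories with the Chevalley property \cite{EG} and on Gelaki's characterization of twisted doubles \cite{G2}.

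We do not classify nonsolvable categories of dimension $p^n$, and we do not treat $p=2$, where Theorem~\ref{main} is false as stated (Example~\ref{ver4}).

Here is the plan of the paper. Section~\ref{sec:prelim} collects facts about centralizers and de-equivariantization. Section~\ref{sec:core} determines the structure of the core. Section~\ref{sec:solv} treats solvable categories, and \S\ref{sec:hopf} gives the applications to Hopf algebras.

\section{Preliminaries}\label{sec:prelim}

\subsection{Conventions}
Throughout, $k$ is algebraically closed of characteristic $p>2$. Tensor categories and group schemes are finite, and Hopf algebras are finite-dimensional. Tensor functors are $k$-linear and exact, hence faithful. Tensor subcategories are full and closed under subquotients. We use the terminology of \cite{EGNO}, and write $|G|:=\dim_k\O(G)$.

An object is \emph{trivial} if it is a direct sum of copies of $\one$. A tensor category is \emph{unipotent} if $\one$ is its only simple object. Set
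\[
H^1(\C):=\Ext^1_\C(\one,\one),
\]
and let $E_x$ be the middle term of the extension $x\in H^1(\C)$. If $\D\subseteq\C$ is a tensor subcategory, then $H^1(\D)\subseteq H^1(\C)$.

We use the following facts from \cite[\S\S6.2, 6.3, 7.17]{EGNO}. A fully faithful tensor functor is an equivalence onto a tensor subcategory. The dimension of a tensor subcategory of $\C$, or of a surjective image of $\C$, divides $\FPdim(\C)$ as an algebraic integer. It equals $\FPdim(\C)$ only if the functor in question is an equivalence.

\subsection{Centralizers}
In a braided category $\B$, write $c^2_{X,Y}:=c_{Y,X}c_{X,Y}$. The centralizer $\D'$ of a tensor subcategory $\D$ consists of the objects $X$ with $c^2_{X,Y}=\id$ for all $Y\in\D$. The category $\B$ is \emph{nondegenerate} if $\B'=\Vect$. For example, $\Z(\C)$ is nondegenerate of dimension $\FPdim(\C)^2$. For nondegenerate $\B$, we have by \cite[\S4]{Sh}
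\begin{gather}
\FPdim(\D)\,\FPdim(\D')=\FPdim(\B),\qquad\D''=\D,\label{cent}\\
\FPdim(\D_1\vee\D_2)\,\FPdim(\D_1\cap\D_2)=\FPdim(\D_1)\,\FPdim(\D_2).\label{join}
\end{gather}
Consequently, if $\D\cap\D'=\Vect$, then the tensor product functor $\D\boxtimes\D'\to\B$ is a braided equivalence.

\begin{lemma}\label{ff}
A braided tensor functor $\Phi:\B\to\cS$ with $\B$ nondegenerate is fully faithful.
\end{lemma}

\begin{proof}
Let $\Phi^r$ be the right adjoint, $R:=\Phi^r(\one)$, and $e:\Phi(R)\to\one$ the counit. The projection formula gives $R\ot Y\cong\Phi^r\Phi(Y)$. Hence a morphism $f$ with target $R\ot Y$ is determined by $(e\ot\id)\Phi(f)$. Naturality of the braiding of $\cS$ gives $(e\ot\id)\Phi(c^2_{R,Y})=e\ot\id$, so $c^2_{R,Y}=\id$ for all $Y$. Thus $R$ is trivial. Since $\Hom(\one,R)=k$, we get $R=\one$, and therefore $\Phi^r\Phi\cong\id$.
\end{proof}

\subsection{De-equivariantization}
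A braided category is \emph{Tannakian} if it has a braided tensor functor to $\Vect$. It is then equivalent to $\Rep(G)$ for a group scheme $G$.

Let $\D$ be braided, and let $\E=\Rep(G)\subseteq\D\cap\D'$. The commutative algebra $A:=\O(G)\in\E$ is simple, hence exact \cite{CST}. So its modules in $\D$ form a finite braided tensor category \cite{SY}, which we denote by $\D\red\E$. The free module functor
\[
F:\D\longrightarrow\D\red\E,\qquad X\longmapsto A\ot X,
\]
is a surjective braided tensor functor, and its right adjoint is the exact forgetful functor $U$. By \cite[Lemma~6.2.4]{EGNO},
\[
\FPdim(\D\red\E)=\FPdim(\D)/|G|.
\]
Every $A$-module in $\E$ is free, so $F(X)$ is trivial if and only if $X\in\E$. The identification $M\ot_AF(X)=U(M)\ot X$ respects double braidings. Hence
\begin{equation}\label{centmod}
M\text{ centralizes }F(X)\iff U(M)\text{ centralizes }X.
\end{equation}

For a Tannakian subcategory $\E=\Rep(G)$ of a nondegenerate category $\B$, set $\B\red\E:=\E'\red\E$. By \eqref{cent} and \eqref{centmod}, this category is nondegenerate, and
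\begin{equation}\label{dimred}
\FPdim(\B)=|G|^2\,\FPdim(\B\red\E).
\end{equation}

\begin{lemma}\label{factor}
Let $\E\subseteq\D\cap\D'$ be Tannakian.
\begin{enumerate}
\item A braided tensor functor $\Phi:\D\to\cS$ which sends $\E$ to trivial objects factors through a braided tensor functor $\D\red\E\to\cS$.
\item If $\D_1\subseteq\D$ is a tensor subcategory and $\E_1:=\D_1\cap\E$, then $F$ induces a fully faithful braided tensor functor $\D_1\red\E_1\to\D\red\E$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), note that $\Phi(A)$ is a nonzero commutative algebra in $\Vect$. Choose a character of it, and set $\overline\Phi(M):=k\ot_{\Phi(A)}\Phi(M)$. This functor is right exact, monoidal and braided, and $\overline\Phi F\cong\Phi$. It commutes with duals, so it is exact.

For (2), the functor exists by (1). Write $\E_1=\Rep(G/N)$ and $A_1:=\O(G/N)\subseteq A$. A morphism from an object of $\D_1$ to $A$ has image in $\E_1$, hence in $A_1$. By duality,
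\[
\Hom(X,A_1\ot Y)=\Hom(X,A\ot Y)\qquad(X,Y\in\D_1).
\]
So the functor is fully faithful on free modules. Every module is a cokernel of a map of free modules and, by duality, also a kernel of such a map. Exactness now gives the claim.
\end{proof}

\subsection{Two recognition results}
The first result produces Tannakian categories.

\begin{proposition}\label{tann}
A symmetric tensor category whose simple objects are all invertible of odd order is Tannakian. In particular, this holds for a unipotent symmetric category.
\end{proposition}

\begin{proof}
Such a category is integral and has the Chevalley property. By \cite[Theorem~1.1]{EG}, it has a symmetric tensor functor to supervector spaces. An invertible object of odd order goes to an even line, so the functor lands in $\Vect$.
\end{proof}

The second result produces group scheme-theoretical categories. We use the conventions of \cite{GS} for $\C(G,\omega,H,\psi)$.

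\begin{proposition}\label{lagr}
A tensor category $\C$ is equivalent to $\C(G,\omega,H,\psi)$ for some $\omega,H,\psi$ if and only if $\Z(\C)$ has a Tannakian subcategory $\E\simeq\Rep(G)$ with $\E'=\E$.
\end{proposition}

\begin{proof}
By \cite{G2}, a nondegenerate category has such a subcategory if and only if it is braided equivalent to $\Z(\Coh(G,\omega))$ for some $\omega$. Two tensor categories have braided equivalent centers if and only if they are Morita equivalent \cite[Theorem~8.12.3]{EGNO}. The categories Morita equivalent to $\Coh(G,\omega)$ are the categories $\C(G,\omega,H,\psi)$, by \cite[Theorem~5.3]{G1}.
\end{proof}

\section{The core of a nondegenerate category}\label{sec:core}

Fix a nondegenerate braided category $\B$ and a maximal Tannakian subcategory $\E=\Rep(G)$. Set
\[
A:=\O(G),\qquad\K:=\B\red\E,\qquad V:=H^1(\K).
\]
We call $\K$ the \emph{core} of $\B$.

\subsection{Independence of choices}

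\begin{theorem}\label{unique}
If $\T\subseteq\B$ is another maximal Tannakian subcategory, then $\FPdim(\T)=\FPdim(\E)$, and there is a braided equivalence $\B\red\T\simeq\B\red\E$.
\end{theorem}

\begin{proof}
Set $\N:=\E\cap\T$. By Lemma~\ref{factor}(2), the image of $\T\cap\E'$ in $\K$ is $(\T\cap\E')\red\N$. This category is Tannakian, by Lemma~\ref{factor}(1) applied to a fiber functor of $\T\cap\E'$. Its preimage in $\E'$ is therefore Tannakian and contains $\E$, so it equals $\E$. Thus $\T\cap\E'=\N$, and by symmetry $\E\cap\T'=\N$.

It follows that $\E\vee\T'=(\E'\cap\T)'=\N'$. Applying \eqref{join} to $\E$ and $\T'$ gives
\[
\FPdim(\B)=\FPdim(\E)\,\FPdim(\T'),
\]
so $\FPdim(\E)=\FPdim(\T)$.

Now let $\D:=\E'\cap\T'=(\E\vee\T)'$. Then $\D\cap\E=\N=\D\cap\T$, so $\D\red\N$ embeds in both $\B\red\E$ and $\B\red\T$. By \eqref{cent}, \eqref{join} and \eqref{dimred}, all three categories have dimension $\FPdim(\B)/|G|^2$. Hence both embeddings are equivalences.
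\end{proof}

Together with Proposition~\ref{lagr}, this gives a criterion which can be checked on any one maximal Tannakian subcategory.

\begin{corollary}\label{criterion}
A tensor category $\C$ is group scheme-theoretical if and only if the core of $\Z(\C)$ is $\Vect$.
\end{corollary}

\subsection{A bilinear form on self-extensions}
Let $\D$ be a braided category and let $Y_1,Y_2\in\D\cap\D'$. For $u_i\in\Ext^1_\D(\one,Y_i)$, choose extensions
\[
0\to Y_i\to X_{u_i}\to\one\to0.
\]
By naturality, the endomorphism $c^2-\id$ of $X_{u_1}\ot X_{u_2}$ vanishes on $Y_1\ot X_{u_2}$ and on $X_{u_1}\ot Y_2$. Its composites with the projections to $\one\ot X_{u_2}$ and $X_{u_1}\ot\one$ vanish as well. So it factors as
\[
X_{u_1}\ot X_{u_2}\twoheadrightarrow\one
\xrightarrow{\ \beta(u_1,u_2)\ }Y_1\ot Y_2\hookrightarrow X_{u_1}\ot X_{u_2}.
\]
For morphisms $f_i$ from $Y_i$ to objects of $\D\cap\D'$, naturality gives
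\begin{equation}\label{nat}
\beta(f_1u_1,f_2u_2)=(f_1\ot f_2)\,\beta(u_1,u_2).
\end{equation}
Applying \eqref{nat} to scalars and to the two projections and the sum map $Y_i\oplus Y_i\to Y_i$, we see that $\beta$ is bilinear. Since $c$ commutes with $c^2$, we also have $\beta(u_2,u_1)=c_{Y_1,Y_2}\beta(u_1,u_2)$.

Taking $Y_1=Y_2=\one$, we obtain a symmetric bilinear form $b$ on $H^1(\D)$, and
\begin{equation}\label{orth}
b(x,y)=0\iff E_x\text{ centralizes }E_y.
\end{equation}

We apply this to the core. Let $m:F(A)=A\ot A\to A$ be the multiplication, which is the counit of the adjunction at the unit object of $\K$. Since $F$ and $U$ are exact, the map $u\mapsto m_*F(u)$ is an isomorphism
\begin{equation}\label{adj}
\Ext^1_{\E'}(\one,A)\cong V.
\end{equation}
The group algebra $k[G]=\End_\E(A)$ acts on $A$ by translations, making it a module algebra. Through \eqref{adj}, this makes $V$ a $G$-module. For a subspace $W\subseteq V$, let $\K_W\subseteq\K$ be the tensor subcategory generated by the objects $E_w$, $w\in W$. It is unipotent.

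\begin{lemma}\label{inv}
The form $b$ on $V$ is $G$-invariant. If $W\subseteq V$ is a $G$-submodule, then $\K_W$ is generated by the objects $F(X_w)$, $w\in W$.
\end{lemma}

\begin{proof}
The braided functor $F$ carries $\beta(u_1,u_2)$ to $\beta(Fu_1,Fu_2)$. Pushing out along $m$ and using \eqref{nat}, we get
\[
b(u_1,u_2)=m\circ\beta(u_1,u_2)\in\Hom_\E(\one,A)=k.
\]
For $f\in k[G]$, another application of \eqref{nat} gives
\[
\sum b(f_{(1)}u_1,f_{(2)}u_2)=m\circ\Delta(f)\circ\beta(u_1,u_2)
=f\circ m\circ\beta(u_1,u_2)=\eps(f)\,b(u_1,u_2).
\]
This proves invariance.

The object $F(X_w)$ is an extension of $\one$ by the trivial object $F(A)$. The morphisms $F(A)\to\one$ in $\K$ are the maps $m\circ F(f)$, $f\in k[G]$, and the pushout of $F(X_w)$ along such a map is $E_{fw}$. Hence $E_w$ is a quotient of $F(X_w)$, and $F(X_w)$ is a subobject of $\bigoplus_iE_{f_iw}$, where $\{f_i\}$ is a basis of $k[G]$. The second assertion follows.
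\end{proof}

\subsection{Stable subcategories}\label{sec:stable}
A tensor subcategory $\cS\subseteq\K$ is \emph{stable} if it is generated by objects of the form $F(X)$. In that case we write $\widetilde\cS:=\{X\in\E'\mid F(X)\in\cS\}$. This is a tensor subcategory containing $\E$, and $F:\widetilde\cS\to\cS$ is surjective.

\begin{lemma}\label{stable}
Stable subcategories have the following properties.
\begin{enumerate}
\item A tensor subcategory $\cS\subseteq\K$ is stable if and only if $FU(M)\in\cS$ for all $M\in\cS$.
\item Intersections and centralizers of stable subcategories are stable.
\item If $\cS$ is stable and symmetric, and its simple objects are invertible of odd order, then $\cS=\Vect$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\cS$ is stable, each $M\in\cS$ is a subquotient of some $F(X)$ with $X\in\widetilde\cS$. Then $U(M)$ is a subquotient of $A\ot X\in\widetilde\cS$. Conversely, $M$ is a quotient of $FU(M)$. This proves (1), and with it the assertion about intersections.

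If $M\in\cS'$, then $U(M)$ centralizes $\widetilde\cS$ by \eqref{centmod}. So $FU(M)\in\cS'$, and (2) follows.

In (3), the category $\cS$ is Tannakian by Proposition~\ref{tann}. Composing its fiber functor with $F$ shows that $\widetilde\cS$ is Tannakian. By maximality $\widetilde\cS=\E$, so $\cS=\Vect$.
\end{proof}

\begin{lemma}\label{invertible}
Let $\cS\subseteq\K$ be stable, with $H^1(\cS)=0$, and let $n\geq1$. The direct sums of invertible objects of $\cS$ of order dividing $n$ form a stable subcategory.
\end{lemma}

\begin{proof}
Let $M$ be such an invertible object. We have $FU(M)=(A\ot A)\ot_AM$. The $A$-bimodules in $\E$ are the $G$-equivariant sheaves on $G\times G$, that is, the sheaves on $G$. Under this identification $A\ot A$ corresponds to $\O(G)$. It is therefore a direct sum, over $g\in G(k)$, of iterated self-extensions of the bimodule $A_g$, which is $A$ with one action twisted by the translation by $g$.

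Exact sequences of bimodules in $\E$ split as sequences of right modules, so they remain exact after applying $-\ot_AM$. Thus $FU(M)$ is a direct sum of iterated self-extensions of the objects $M_g:=A_g\ot_AM$. Twisting by an automorphism of $A$ is a tensor autoequivalence of $\K$, so $M_g$ is invertible of the same order as $M$.

All of these objects lie in $\cS$, by Lemma~\ref{stable}(1). Since
\[
\Ext^1_\cS(M_g,M_g)\cong H^1(\cS)=0,
\]
the object $FU(M)$ is a direct sum of copies of the $M_g$. Now apply Lemma~\ref{stable}(1) again.
\end{proof}

\subsection{The structure of the core}

\begin{lemma}\label{dimp}
Let $\C$ be a tensor category generated by $E_x$, where $H^1(\C)=kx\neq0$. Then $\FPdim(\C)=p$.
\end{lemma}

\begin{proof}
The category $\C$ is unipotent, so it is the representation category of a local quasi-Hopf algebra \cite[Proposition~6.1.14]{EGNO}. Since $\dim H^1(\C)=1$, this algebra is $k[T]/(T^d)$, where $d=\FPdim(\C)$. The counit axiom gives
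\[
\Delta(T)\equiv T\ot1+1\ot T\pmod{T\ot T}.
\]
By commutativity, $\Delta(T^p)$ lies in the ideal generated by $T^p\ot1$ and $1\ot T^p$. So the modules killed by $T^p$ are closed under tensor products. They include the self-dual generator $E_x$,1 whence $d\leq p$. On the other hand, $T^{p-1}$ acts on $E_x^{\ot(p-1)}$ as $(p-1)!\,T\ot\cdots\ot T\neq0$. Thus $d=p$.
\end{proof}

\begin{theorem}\label{structure}
Let $r:=\dim V$.
\begin{enumerate}
\item The form $b$ is nondegenerate on every $G$-submodule of $V$. The module $V$ is an orthogonal direct sum of pairwise nonisomorphic self-dual simple modules.
\item There is a braided equivalence
\[
\K\simeq\K_1\boxtimes\cdots\boxtimes\K_r\boxtimes\K_0,
\]
where $\K_1,\dots,\K_r$ are nondegenerate unipotent categories of dimension $p$, and $\K_0$ is a stable nondegenerate subcategory of $\K$.
\item We have $H^1(\K_0)=0$, and $\K_0$ has no invertible object of order $p$.
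\end{enumerate}
\end{theorem}

\begin{proof}
Let $W\subseteq V$ be an isotropic submodule. By Lemma~\ref{inv} and \eqref{orth}, the unipotent category $\K_W$ is stable and symmetric. By Lemma~\ref{stable}(3) it is $\Vect$, so $W=0$.

For an arbitrary submodule $W$, the intersection $W\cap W^\perp$ is an isotropic submodule, so it vanishes. Hence $V$ is an orthogonal sum of simple modules, and $b$ makes each of them self-dual. Suppose that $\varphi:W_1\to W_2$ is an isomorphism between two of the summands. By Schur's lemma, $\varphi$ multiplies $b$ by a nonzero scalar, which we may rescale to $-1$. The graph of $\varphi$ is then a nonzero isotropic submodule, a contradiction. This proves (1).

The subcategory $\K_V$ is stable by Lemma~\ref{inv}. So $\K_V\cap\K_V'$ is stable, symmetric and unipotent, hence equal to $\Vect$. Therefore $\K\simeq\K_V\boxtimes\K_0$, where $\K_0:=\K_V'$ is stable and nondegenerate.

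Choose an orthonormal basis $x_1,\dots,x_r$ of $V$, and set $\K_i:=\K_{kx_i}$. These subcategories centralize one another by \eqref{orth}. They generate $\K_V$, since $E_{x+y}$ is a subquotient of $E_x\oplus E_y$. It follows that $\K_i\cap\K_i'\subseteq\K_V\cap\K_V'=\Vect$, so each $\K_i$ is nondegenerate and meets the join of the others in $\Vect$. By \eqref{join}, $\K_V\simeq\K_1\boxtimes\cdots\boxtimes\K_r$. The subspace $H^1(\K_i)\subseteq V$ is orthogonal to $x_j$ for $j\neq i$, so it equals $kx_i$. Lemma~\ref{dimp} completes the proof of (2).

The subspace $H^1(\K_0)$ is orthogonal to all of $V$, so it is zero. By Lemma~\ref{invertible}, the invertible objects of $\K_0$ of order dividing $p$ generate a stable subcategory. On these objects the double braiding is a bicharacter with values in the $p$-th roots of unity in $k$, so it is trivial. By Lemma~\ref{stable}(3), this subcategory is $\Vect$. This proves (3).
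\end{proof}

\begin{example}
Let $k[T]/(T^p)$, with $T$ primitive, have the $R$-matrix $\sum_{i<p}T^i\ot T^i/i!$. Its representation category is nondegenerate and unipotent of dimension $p$. It is its own core, and $r=1$. By \cite[Lemma~3.13]{YWZ}, each factor $\K_i$ with $i\geq1$ is equivalent to this category. We will only use its dimension. \qed
\end{example}

\section{Solvable tensor categories}\label{sec:solv}

\subsection{Gradings by group schemes}
Let $\Gamma$ be a commutative group scheme. A \emph{$\Gamma$-grading} of a tensor category $\C$ is an injective algebra homomorphism
\[
\O(\Gamma)\longrightarrow\End(\id_\C),
\]
such that each $f\in\O(\Gamma)$ acts on $X\ot Y$ by $\Delta(f)$ and on $\one$ by $\eps(f)$. The objects killed by the augmentation ideal form a tensor subcategory $\C_e$. We call $\C$ a \emph{graded extension} of $\C_e$.

For constant $\Gamma$ this is the usual notion of a faithful grading. A central Hopf subalgebra $\O(\Gamma)\subseteq\sH$ gives a $\Gamma$-grading of $\Rep(\sH)$, with $\Rep(\sH)_e=\Rep(\sH/\O(\Gamma)^+\sH)$.

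\begin{definition}
A tensor category is \emph{solvable} if it is Morita equivalent to a category obtained from $\Vect$ by finitely many graded extensions.
\end{definition}

For fusion categories in characteristic zero, this agrees with the definition in \cite{ENO}. We translate it into a property of the center.

\begin{definition}
A braided category $\cS$ is \emph{perfect} if $\one$ is its only invertible object and $H^1(\cS)=0$. A braided category $\B$ \emph{has no perfect sections} if every braided tensor functor from a tensor subcategory of $\B$ to a perfect category sends all objects to trivial objects.
\end{definition}

For example, $\Rep(N)$ is perfect if $N=[N,N]$. In a perfect category, an object whose composition factors are all invertible is trivial.

\begin{proposition}\label{extension}
Let $\C$ be a graded extension of $\C_e$. If $\Z(\C_e)$ has no perfect sections, then neither does $\Z(\C)$.
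\end{proposition}

\begin{proof}
For $W\in\Rep(\Gamma)$, give the trivial object $W\ot\one$ of $\C$ the half-braiding
\[
w\ot x\longmapsto\sum w_{(1)}x\ot w_{(0)}.
\]
This defines a braided tensor functor $\Rep(\Gamma)\to\Z(\C)$. It is fully faithful because $\O(\Gamma)\to\End(\id_\C)$ is injective. Let $\E$ be its image. The double braiding of $W$ with $Z\in\Z(\C)$ is $w\ot z\mapsto\sum w_{(0)}\ot w_{(1)}z$. So $\E'$ consists of the central objects whose underlying object lies in $\C_e$.

Restriction of half-braidings is a braided tensor functor $\E'\to\Z(\C_e)$, and it sends $\E$ to trivial objects. By Lemmas~\ref{factor}(1) and \ref{ff}, it induces an embedding
\begin{equation}\label{embed}
\Z(\C)\red\E\hookrightarrow\Z(\C_e).
\end{equation}

Next we claim that
\begin{equation}\label{neutral}
Z\ot Z^*\in\E'\qquad\text{for every simple }Z\in\Z(\C).
\end{equation}
The half-braiding $\sigma:Z\ot Y\to Y\ot Z$ commutes with the action of $\Delta(f)$, and with the action of $f$ on $Y$. We have $f\ot1=\sum\Delta(f_{(1)})(1\ot Sf_{(2)})$, so cocommutativity of $\O(\Gamma)$ gives
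\[
\sigma(f\ot1)=\sum\bigl(f_{(1)}S(f_{(3)})\ot f_{(2)}\bigr)\sigma=(1\ot f)\sigma.
\]
Thus $\O(\Gamma)$ acts on every object of $\Z(\C)$ by morphisms in $\Z(\C)$. By Schur's lemma it acts on $Z$ and on $Z^*$ through characters, and hence on $Z\ot Z^*$ through a character. This character is $\eps$, since $\one\subseteq Z\ot Z^*$. This proves \eqref{neutral}.

Now let $\D\subseteq\Z(\C)$ be a tensor subcategory, and let $\Phi:\D\to\cS$ be a braided tensor functor with $\cS$ perfect. The simple objects of $\E$ are invertible, so $\Phi$ sends $\D\cap\E$ to trivial objects. By Lemma~\ref{factor} and \eqref{embed}, the restriction of $\Phi$ to $\D\cap\E'$ factors through a tensor subcategory of $\Z(\C_e)$. By hypothesis, $\Phi$ therefore sends $\D\cap\E'$ to trivial objects.

Finally, let $Z\in\D$ be simple, and let $Y$ be a composition factor of $\Phi(Z)$. By \eqref{neutral}, $Y\ot Y^*$ is a subquotient of the trivial object $\Phi(Z\ot Z^*)$. So $Y\ot Y^*\cong\one$, and $Y$ is invertible. Thus every object $\Phi(X)$ has invertible composition factors, and is therefore trivial.
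\end{proof}

\begin{corollary}\label{solvcenter}
The center of a solvable tensor category has no perfect sections.
\end{corollary}

\begin{proof}
The center is a Morita invariant, so the claim follows by induction from Proposition~\ref{extension}.
\end{proof}

\subsection{Odd dimension}
We need a version for group schemes of Burnside's theorem on self-dual representations of groups of odd order.

\begin{lemma}\label{selfdual}
A self-dual simple representation $W$ of a solvable group scheme $G$ of odd order is trivial.
\end{lemma}

\begin{proof}
We may assume that $W$ is faithful, and must show that $G=1$. Otherwise, let $N$ be the last nontrivial term of the derived series, and let $N_m$ be the largest subgroup of $N$ of multiplicative type. Derived subgroups, and the multiplicative part of a commutative group scheme, are characteristic \cite[Chapters~6 and 16]{M}. So $N$ and $N_m$ are normal in $G$.

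If $N_m=1$, then $N$ is unipotent. Hence $W^N$ is a nonzero submodule, and $N$ acts trivially on $W$. This contradicts faithfulness.

If $N_m\neq1$, decompose $W$ into weight spaces for $N_m$. The connected group $G^\circ$ acts trivially on the \'etale character group of $N_m$, so it preserves each weight space. Since $W$ is simple, the weights form one $G(k)$-orbit, which has odd size. By self-duality, this orbit is stable under $\chi\mapsto\chi^{-1}$, so it contains a weight with $\chi^2=1$. As $|N_m|$ is odd, $\chi=1$. The orbit is then $\{1\}$, and $N_m$ acts trivially on $W$. This again contradicts faithfulness.
\end{proof}

\begin{theorem}\label{odd}
Let $\B$ be a nondegenerate category with no perfect sections, whose dimension is an odd integer. Let $\Rep(G)\subseteq\B$ be a maximal Tannakian subcategory, and let $p^a$ be the largest power of $p$ dividing $\FPdim(\B)$. Then $G$ is solvable, and the core of $\B$ is
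\[
\K\simeq\begin{cases}\cP&\text{if $a$ is even},\\
\K_1\boxtimes\cP&\text{if $a$ is odd},\end{cases}
\]
where $\K_1$ is unipotent of dimension $p$, and $\cP$ is a pointed fusion category of dimension prime to $p$.
\end{theorem}

\begin{proof}
The derived series of $G$ stabilizes at a subgroup $N$ with $N=[N,N]$. The restriction functor $\Rep(G)\to\Rep(N)$ is braided and surjective, and its target is perfect. So $N=1$, and $G$ is solvable. Its order divides $\FPdim(\B)$, so it is odd.

We use the notation of Theorem~\ref{structure}. By Lemma~\ref{selfdual}, every simple summand of $V$ is trivial. The summands are pairwise nonisomorphic, so $r\leq1$.

Let $\cP\subseteq\K_0$ consist of the direct sums of invertible objects. It is stable by Lemma~\ref{invertible}. Its dimension divides $\FPdim(\B)$, so it is odd, and it is prime to $p$ by Theorem~\ref{structure}(3). By Lemma~\ref{stable}(2),(3), $\cP\cap\cP'=\Vect$. Hence $\K_0\simeq\cP\boxtimes\cS$, where $\cS:=\K_0\cap\cP'$ is stable.

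The category $\cS$ has no invertible object other than $\one$, and $H^1(\cS)=0$. So it is perfect. It is the image of the tensor subcategory $\widetilde\cS\subseteq\B$ under the braided functor $F$, and therefore $\cS=\Vect$. Now \eqref{dimred} reads
\[
\FPdim(\B)=|G|^2\,p^r\,\FPdim(\cP),
\]
which shows that $r\equiv a\pmod2$.
\end{proof}

\begin{corollary}\label{oddcor}
Let $\C$ be a solvable tensor category whose dimension is an odd integer. For every maximal Tannakian subcategory $\Rep(G)\subseteq\Z(\C)$, the group scheme $G$ is solvable, and $\Z(\C)\red\Rep(G)$ is a pointed fusion category of dimension prime to $p$.
\end{corollary}

\begin{proof}
Combine Corollary~\ref{solvcenter} and Theorem~\ref{odd}. The exponent $a$ is even because $\FPdim(\Z(\C))=\FPdim(\C)^2$.
\end{proof}

\subsection{Prime power dimension}

\begin{theorem}\label{main}
For a tensor category $\C$ of dimension $p^n$, these conditions are equivalent:
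\begin{enumerate}
\item $\C$ is solvable.
\item $\Z(\C)$ has no perfect sections.
\item $\C\simeq\C(G,\omega,H,\psi)$ for a solvable group scheme $G$ of order $p^n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Corollary~\ref{solvcenter} shows that (1) implies (2).

Assume (2), and apply Theorem~\ref{odd} to $\Z(\C)$, which has dimension $p^{2n}$. The exponent $a=2n$ is even. The dimension of $\cP$ is prime to $p$ and divides $p^{2n}$, so $\cP=\Vect$. Thus a maximal Tannakian subcategory $\E=\Rep(G)$ satisfies $\E'=\E$, with $G$ solvable and $|G|=p^n$. Proposition~\ref{lagr} gives (3).

Assume (3). Then $\C$ is Morita equivalent to $\Coh(G,\omega)$. The Hopf subalgebra $\O(G/[G,G])\subseteq\O(G)$ defines a grading of $\Coh(G,\omega)$, whose neutral component is $\Coh([G,G],\omega)$. Repeating this along the derived series gives (1).
\end{proof}

\begin{corollary}
Every solvable tensor category of dimension $p^n$ is integral. Its simple objects and projective covers are those described in \cite[Theorems~6.2 and 6.4]{GS}. A graded extension of it whose dimension is a power of $p$ is again solvable and group scheme-theoretical.
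\end{corollary}

\begin{proof}
The first two assertions follow from Theorem~\ref{main} and the dimension formula in \cite[Theorem~6.2]{GS}. The last follows from Proposition~\ref{extension} and Theorem~\ref{main}.
\end{proof}

\begin{example}\label{sl2}
Let $G$ be the first Frobenius kernel of $SL_2$. Then $G=[G,G]$, so $\Rep(G)$ is a nontrivial perfect subcategory of its own center. Thus $\Rep(G)$ has dimension $p^3$ and is not solvable. \qed
\end{example}

\begin{example}\label{ver4}
In characteristic two, the category ${\rm Ver}_4$ of \cite{BE} has dimension $4$. It is a $\mathbb Z/2\mathbb Z$-graded extension of the tensor category $\Rep(\alpha_2)$, so it is solvable. It has an object of dimension $\sqrt2$, so it is not group scheme-theoretical. Hence the assumption $p>2$ cannot be dropped from Theorem~\ref{main}. \qed
\end{example}

\section{Hopf algebras}\label{sec:hopf}

\subsection{Hopf algebras attached to factorizations}
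A \emph{factorization datum} consists of a group scheme $G$, a $3$-cocycle $\omega$ on $G$, subgroup schemes $H,K\subseteq G$, and $2$-cochains $\psi$ on $H$ and $\eta$ on $K$, such that
\[
d\psi=\omega|_H,\qquad d\eta=\omega|_K,\qquad HK=G,
\]
and the $2$-cocycle $\psi\eta^{-1}$ on $H\cap K$ is nondegenerate. By \cite[Corollary~5.9]{GS}, the fiber functors on $\C(G,\omega,H,\psi)$ are exactly those given by the pairs $(K,\eta)$ which complete it to a factorization datum. We write $\sH(G,\omega;H,\psi;K,\eta)$ for the Hopf algebra reconstructed from such a fiber functor.

\begin{corollary}
Let $\sH$ be a Hopf algebra of dimension $p^n$. Suppose that $\sH$ is obtained from $k$ by repeatedly taking duals, twists, and extensions by cocommutative central Hopf subalgebras. Then $\sH\cong\sH(G,\omega;H,\psi;K,\eta)$ for a factorization datum with $G$ solvable.
\end{corollary}

\begin{proof}
Duals and twists preserve the Morita class of the representation category, and the central extensions in question give graded extensions. By Proposition~\ref{extension}, $\Z(\Rep(\sH))$ has no perfect sections. Now apply Theorem~\ref{main} and \cite[Corollary~5.9]{GS}.
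\end{proof}

\subsection{Local Hopf algebras with local dual}
The next lemma is the usual highest weight argument.

\begin{lemma}\label{double}
If $\sH$ and $\sH^*$ are local, then so is the Drinfeld double $D(\sH)$.
\end{lemma}

\begin{proof}
Let $M:=D(\sH)\ot_\sH k$. As an $\sH^*$-module, $M$ is free of rank one, so it has a unique maximal $\sH^*$-submodule. This submodule contains every proper $D(\sH)$-submodule. Hence $M$ has a unique simple quotient as a $D(\sH)$-module.

Since $\sH$ is local, every simple $D(\sH)$-module has a nonzero $\sH$-invariant vector, and so it is a quotient of $M$. Thus $D(\sH)$ has only one simple module, namely $k$.
\end{proof}

\begin{theorem}\label{hopf}
For a Hopf algebra $\sH$, these conditions are equivalent:
\begin{enumerate}
\item $\sH$ and $\sH^*$ are local.
\item $\sH\cong\sH(G,\omega;H,\psi;K,\eta)$ for a factorization datum in which $G$ is connected and unipotent.
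\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). By Lemma~\ref{double}, $\B:=\Z(\Rep(\sH))$ is unipotent. Let $\E=\Rep(G)\subseteq\B$ be a maximal Tannakian subcategory. Then $G$ is unipotent, and so is the core. In Theorem~\ref{structure}, the factor $\K_0$ is therefore unipotent with $H^1(\K_0)=0$, so $\K_0=\Vect$. The only simple $G$-module is trivial, so $r\leq1$. By \eqref{dimred},
\[
(\dim\sH)^2=|G|^2p^r,
\]
which forces $r=0$. Thus $\E'=\E$, and Proposition~\ref{lagr} gives $\Rep(\sH)\simeq\C(G,\omega,H,\psi)$.

The category $\Coh(G,\omega)$ is a surjective image of its center $\B$. So it is unipotent, which means that $G$ is connected. Applying \cite[Corollary~5.9]{GS} to the forgetful functor of $\Rep(\sH)$ gives (2).

Conversely, assume (2). Since $G$ is connected, the simple objects of $\Z(\Coh(G,\omega))$ are the simple $G$-modules \cite[Theorem~7.3]{GS}. Since $G$ is unipotent, this center is unipotent. Both $\Rep(\sH)$ and its Morita dual $\Rep(\sH^*)$ are surjective images of it, up to reversal of the tensor product. Hence both are unipotent, and (1) follows.
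\end{proof}

\end{document}
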